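\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\numberwithin{equation}{subsection}
\begin{document}

\title{\texttt{THE OPTIMAL RATE OF\\ PAULI MANIPULATION DETECTION}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
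A quantum code with $r$ redundant qubits cannot detect all Pauli errors with error below order $2^{-r/2}$. The known explicit codes reach the exponent $1/4$. We construct explicit codes with the exponent $1/2$, optimal up to a constant factor at every rational rate. This closes the gap between the construction of Bergamaschi and the lower bound of Ichikawa and Yasunaga. The same codes correct erasures of qubits up to an additive constant from the quantum Singleton bound.
\end{abstract}

\section{Introduction}

\subsection{Pauli manipulation detection}
Let $p$ be a prime. A \emph{qudit} is the Hilbert space $\C^p$, and the case of main interest is the qubit, $p=2$. A \emph{code} is an isometry $V$ from $k$ qudits into $n$ qudits. Its \emph{rate} is $k/n$ and its \emph{redundancy} is $r=n-k$. Bergamaschi \cite{Be} proposed to measure a code by the \emph{detection error}
\begin{equation}\label{eps}
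\eps(V)=\max_{P\neq I}\|V^*PV\|,
\end{equation}
where $P$ runs over the non-trivial Pauli operators on $n$ qudits, of any weight, and the norm is the operator norm. A codeword that has been hit by $P$ passes the test of membership in the code with probability at most $\eps(V)^2$. Codes with small detection error are called \emph{Pauli manipulation detection codes}. They are the quantum counterpart of the algebraic manipulation detection codes of \cite{CDFPW}. Explicit codes for classical messages had been given in \cite{BoK}.

\subsection{Approximate error correction}
The interest of (\ref{eps}) comes from error correction. By the quantum Singleton bound, a code can recover from the erasure of at most $r/2$ qudits. Exact codes on qubits fall well short of this: Rains \cite{Ra} showed that they tolerate at most $n/3+O(1)$ erasures, even when $k=1$. Codes that recover the message only approximately can do better than exact codes \cite{CGS, BGG}. On qubits, Bergamaschi \cite{Be} combined detection codes with random stabilizer codes and came within $O(n/\log n)$ of the Singleton bound. Ma, Tan and Wright \cite{MTW} showed that a Haar random code attains the bound, and more generally corrects a prescribed set of Pauli errors of size much smaller than $p^r$. Both constructions are probabilistic.

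\subsection{The rate problem}
For qubits and $r\mid n$, the explicit codes of \cite{Be} satisfy
\[
\eps(V)\le 2\sqrt n\cdot 2^{-r/4}.
\]
In the other direction, Ichikawa and Yasunaga \cite{IY} proved that every code satisfies
\begin{equation}\label{lower}
\eps(V)^2\ \ge\ \frac{p^{2n-r}-1}{p^{2n}-1}\ \ge\ \tfrac12\,p^{-r}.
\end{equation}
For a given error, the two bounds differ by a factor of two in the redundancy. Closing this gap is left open in \cite{IY}.

\begin{problem}[Rate Problem]\label{RP}
Construct codes whose detection error is of order $p^{-r/2}$.
\end{problem}

There are two reasons to expect that this is possible. First, a union bound over the error sets $\{I,P\}$ in the main theorem of \cite{MTW} shows that Haar random codes have this property, unless $k$ is very small. Such codes have no short description, so the problem is one of explicit construction. Second, the exponents $1/4$ and $1/2$ have met before, in quantum chaos. A Hecke eigenstate of a quantized cat map is a code with $n=1$ and $k=0$, and (\ref{eps}) is the maximum of its Wigner distribution on the non-trivial characters. Kurlberg and Rudnick \cite{KR} bounded these values by $O(p^{-1/4})$. Gurevich and Hadani \cite{GH} improved the bound to $2p^{-1/2}$ for a non-split Hecke torus.

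\subsection{Geometric approach}
We use the method of \cite{GH}, which has two parts.

\begin{enumerate}
\item A quantity built from Heisenberg operators is written as a trace of Frobenius on a cohomology group. Deligne's theory of weights then bounds it, provided that the cohomology sits in one degree and its dimension is known.
\item This last condition does not depend on the field of definition. It can therefore be checked over the algebraic closure, where a non-split torus becomes diagonal.
\end{enumerate}

When $k>0$, the compression $M=V^*PV$ is a matrix, and its norm is not a trace. We apply the method to all the moments $\tr (M^*M)^h$ at once. For our codes $M$ is a sum of Heisenberg operators which do not commute, and the commutators couple the $2h$ summation variables. We put into the code a scalar phase of higher degree than all of these couplings. The cohomology is then controlled by that phase alone, and its dimension grows only exponentially in $h$. Letting $h\to\infty$ gives a bound for the norm with no loss depending on the size of the matrix. In \cite[Introduction, Remark 2]{GH}, a norm bound is used to estimate exponential sums in many variables. Here the information flows the other way.

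\subsection{Remarks}

\noindent\textbf{Remark 1: Entries and norms.} Square root cancellation in each entry of $M$ gives only $\|M\|=O(p^{k}p^{-n/2})$, which exceeds the target by $p^{k/2}$. Likewise, an optimal bound for a single moment of order $2h$ loses the factor $p^{k/2h}$. This is why all moments are needed.

\head{Remark 2: Origin of the ingredients.} Encoding into a superposition over keys is the approach of \cite{Be}. Pauli masks drawn from a set of small bias appear in \cite{AS}, and the set we use is the one behind the dual BCH codes. Polynomial phases have been used to make a state nearly orthogonal to its Heisenberg translates since Alltop \cite{Al}. That detection codes can correct a short list of Pauli errors was observed in \cite{Be}. Our decoder is the transpose channel \cite{BK}, in the polar form used in \cite{MTW}. The new points are the operator bound, Theorem \ref{restated}, and a code designed to satisfy its hypotheses.

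\head{Remark 3: Limitations.} Our encoders have polynomial size, but we do not give efficient decoders for error correction. We reach the Singleton bound when the erased set is arbitrary but does not depend on the transmitted state. If the set is chosen adaptively, we reach only $r/3$. The randomized codes of \cite{Be} are stronger in both respects. Also, for a general set of Pauli errors we correct its elements and their mixtures, whereas the Haar random codes of \cite{MTW} correct its whole linear span.

\subsection{Results}
\begin{enumerate}
\item \textbf{The rate problem.} Theorem \ref{rate} solves Problem \ref{RP}. For every prime $p$ it gives explicit codes with
\[
\eps(V)\le (8k/r+4)\,p^{-r/2}\quad\text{if } r\mid n,
\]
with $\eps(V)\le C_R\,p^{-r/2}$ at every rational rate $R$, and with $\eps(V)\le p^{-r/2+O(\sqrt n)}$ for all $n$ and $k$.

\item \textbf{The Singleton bound on qubits.} At every rational rate, these codes correct the erasure of any $r/2-O(1)$ qudits with arbitrarily small fixed error, and no code corrects more than $r/2$ (Corollary \ref{singleton} and Proposition \ref{converse}). For example, take $p=2$, $n=2k$, and index the $k$-qubit Pauli operators by $\F_{2^k}$. The code
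\[
\varphi\longmapsto 2^{-k/2}\sum_{x\in\F_{2^k}}(-1)^{\Tr x^{15}}\,\ket{x}\otimes X^{x^3}Z^{x^5}\varphi
\]
corrects the erasure of any $n/4-c$ qubits with error at most $144\cdot4^{-c}$.

\item \textbf{Universality.} One explicit code corrects \emph{every} set of Pauli errors of size much smaller than $p^r$. Only the decoder depends on the set (Corollary \ref{universal}).
\end{enumerate}

\subsection{Structure of the paper}
\noindent\textbf{Part I.} Section \ref{heis} fixes notation for Heisenberg operators, Section \ref{constr} defines the code, and Section \ref{statements} states the theorems.

\head{Part II.} Section \ref{proof} proves the main estimate. A preparation stage reduces it to a bound for the norm of an operator-valued exponential sum, Theorem \ref{restated}. That bound is then reduced to a geometric statement, the Splitting Lemma.

\head{Part III.} Appendix \ref{decoding} constructs the decoders. Appendix \ref{proofs} contains the choice of parameters and the converse for erasures.

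\section{Heisenberg Operators}\label{heis}

\subsection{Pauli operators}
Let $Y$ be a finite vector space over $\F_p$, and let $\Hi(Y)$ be the Hilbert space with orthonormal basis $\ket y$, $y\in Y$. The \emph{Pauli operators} on $\Hi(Y)$ are
\[
\ket y\longmapsto \chi(y)\ket{y+u},
\]
where $u\in Y$ and $\chi$ is a character of $Y$. A basis of $Y$ identifies $\Hi(Y)$ with $\dim Y$ qudits, and these operators with the usual tensor products of one-qudit Pauli operators. The family is the same for every basis. In particular, alphabets of prime power size need no separate treatment.

\subsection{Coordinates over a field}
For a finite field $F$ of characteristic $p$, put $\psi_F(t)=\exp(2\pi i\Tr_{F/\F_p}(t)/p)$. The Pauli operators on $\Hi(F^m)$ are indexed by $w=(u,u')\in F^m\times F^m$:
\[
\pi(w)\ket y=\psi_F(u'\cdot y)\ket{y+u}.
\]
Let $\beta$ be the $F$-bilinear form $\beta((u_1,u_1'),(u_2,u_2'))=u_1'\cdot u_2$. Then
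\begin{equation}\label{mult}
\pi(w_1)\pi(w_2)=\psi_F(\beta(w_1,w_2))\,\pi(w_1+w_2),\qquad
\pi(w)^*=\psi_F(\beta(w,w))\,\pi(-w).
\end{equation}
We shall use three consequences, valid in every characteristic.
\begin{itemize}
\item[(H1)] A product of the operators $\pi(w_i)$ and their adjoints equals $\psi_F(c)\,\pi(\sum\pm w_i)$, where $c$ is a quadratic form over $F$ in the $w_i$, and the minus signs correspond to the adjoints.
\item[(H2)] We have $\pi(w)^*\pi(v)\pi(w)=\chi_v(w)\pi(v)$, where $\chi_v$ is a character of $F^{2m}$ that is non-trivial for $v\neq0$.
\item[(H3)] The trace of $\pi(w)$ is $|F|^m$ if $w=0$, and is zero otherwise. Thus
\[
\tr\pi(w)=|F|^{-m}\sum_{\xi\in F^{2m}}\psi_F(\xi\cdot w).
\]
\end{itemize}

\section{Construction of the Code}\label{constr}

\subsection{The two registers}
Fix integers $\lambda,s\ge1$, $m\ge0$ and $0\le j<\lambda$, and put
\[
r=s\lambda,\qquad k=m\lambda+j,\qquad n=k+r,\qquad \nu=\big\lceil 2\lceil k/\lambda\rceil/s\big\rceil .
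\]
Let $\F$ be the field with $q=p^\lambda$ elements. Let $\K$ be its extension of degree $s$, with $Q=p^r$ elements.

The \emph{key register} is $\Hi(\K)$ and consists of $r$ qudits. The \emph{message register} is $\Hi(\F^m)\otimes\Hi(\F_p^j)$ and consists of $k$ qudits. The Pauli operators on the message register are
\[
\pi(w)=\pi_0(w_0)\otimes\pi_1(w_1),\qquad w=(w_0,w_1)\in W=\F^{2m}\times\F_p^{2j},
\]
where $\pi_0$ and $\pi_1$ are the operators of Section \ref{heis} over $\F$ and $\F_p$. The second factor is needed only when $\lambda\nmid k$.

\subsection{The curve and the phase}
Choose an $\F$-basis of $\K$. It identifies $\K^\nu$ with $\F^{s\nu}$, and $s\nu\ge2\lceil k/\lambda\rceil$. Define
\[
\Lambda=(\Lambda_0,\Lambda_1):\K^\nu\longrightarrow W
\]
as follows. The map $\Lambda_0$ takes the first $2m$ coordinates over $\F$. If $j>0$, the map $\Lambda_1$ takes $j$ coordinates over $\F_p$ from each of the next two. Thus $\Lambda$ is $\F_p$-linear and surjective, and $\Lambda_0$ is $\F$-linear.

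Let $d_1<\dots<d_\nu$ be the first $\nu$ integers that are at least $2$ and prime to $p$. They are all at most $2\nu+1$. The \emph{curve} is the map
\[
\gamma=(\gamma_0,\gamma_1):\K\longrightarrow W,\qquad \gamma(x)=\Lambda(x^{d_1},\dots,x^{d_\nu}).
\]

Next we choose an exponent $e$ and an integer $N$.
\begin{itemize}
\item For $p=2$, put $e=4\nu+7$ and $N=e-2$.
\item For odd $p$, let $e$ be the least of $4\nu+4$, $4\nu+5$, $4\nu+6$ with $p\nmid e(e-1)$, and put $N=e-1$. Such an $e$ exists, since at most two of three consecutive integers are congruent to $0$ or $1$ modulo $p$.
\end{itemize}
In both cases
\begin{equation}\label{N}
p\nmid N,\qquad 4\nu+2<N\le4\nu+5 .
\end{equation}

\subsection{The encoder}
The code is the isometry
\begin{equation}\label{code}
V\varphi=Q^{-1/2}\sum_{x\in\K}\psi_\K(x^e)\,\ket x\otimes\pi(\gamma(x))\varphi .
\end{equation}
To apply it, one prepares the uniform superposition over $x$ and computes $\Tr_{\K/\F_p}(x^e)$ and $\gamma(x)$ reversibly. One then applies the corresponding phase and Pauli operator, and undoes the computation. For fixed $p$, a model of $\K$ can be found deterministically in polynomial time \cite{Sh}, and the other choices are linear algebra. So $V$ is \emph{explicit}: a deterministic algorithm writes down, in time polynomial in $n$, a quantum circuit that implements it.

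\section{Optimal Detection and Correction}\label{statements}

\subsection{Detection}
The main estimate is the following.

\begin{theorem}[Detection Theorem]\label{main}
The code \eqref{code} satisfies
\[
\eps(V)\le p^{4j}\,(4\nu+4)^s\,p^{-r/2}.
\]
\end{theorem}

It is proved in Section \ref{proof}. Choosing the parameters (Section \ref{proofrate}) gives the solution of Problem \ref{RP}.

\begin{theorem}[Rate Theorem]\label{rate}
Let $p$ be a prime, $0\le k<n$ and $r=n-k$. In each of the following cases there is an explicit code $V$ from $k$ into $n$ qudits with the stated bound.
\begin{enumerate}
\item \emph{(Divisible redundancy)} If $r\mid n$, then $\eps(V)\le(8k/r+4)\,p^{-r/2}$.
\item \emph{(Rational rate)} If $k/n=R$, then $\eps(V)\le C_R\,p^{-r/2}$, where $C_R$ depends only on $R$.
\item \emph{(Short messages)} If $k<r$, then $\eps(V)\le12\,p^{4k}p^{-r/2}$.
\item \emph{(All parameters)} In general, $\eps(V)\le p^{-r/2+14\sqrt{r\log_2(2n/r)}}$.
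\end{enumerate}
\end{theorem}

By (\ref{lower}), item 2 is optimal up to the constant, and so is item 3 for fixed $p$ and $k$. The exponent in item 4 is asymptotically optimal whenever $r/\log n\to\infty$.

\subsection{Correction}
Let $\mathcal N$ be the composition of encoding, noise and decoding. Its \emph{error} is the supremum of
\[
1-\bra\varphi(\mathcal N\otimes\mathrm{id})(\ket\varphi\bra\varphi)\ket\varphi
\]
over all unit vectors $\varphi$ of the message register tensored with a reference system. So the message is worst case and may be entangled. An error of at most $\delta$ implies that $\mathcal N$ is within $2\sqrt\delta$ of the identity in the diamond norm.

An \emph{adaptive erasure} of $t$ qudits is a channel of the form
\[
\rho\longmapsto\sum_i A_i\rho A_i^*\otimes\ket{S_i}\bra{S_i},
\]
where $A_i$ acts only on the qudits in a set $S_i$ of size at most $t$. The second factor tells the decoder which set was touched.

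\begin{theorem}[Correction Theorem]\label{correction}
Let $V$ be any code with $\eps(V)\le\eps$.
\begin{enumerate}
\item \emph{(Pauli errors)} For every set $\cE$ of Pauli operators there is one decoder that corrects each $E\in\cE$ with error at most $|\cE|\,\eps^2$.
\item \emph{(Erasures)} The erasure of any set of $t$ qudits can be corrected with error at most $p^{2t}\eps^2$.
\item \emph{(Adaptive erasures)} There is one decoder that corrects every adaptive erasure of $t$ qudits with error at most $2p^{3t/2}\eps$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{decoding}. The next two corollaries follow by substituting the bounds of Theorem \ref{rate}. Both need the exponent $1/2$. With the exponent $1/4$, the same argument would require twice the redundancy.

\begin{corollary}[Singleton bound]\label{singleton}
Let $k/n=R<1$ and $0<\delta<1$. The explicit code of Theorem \ref{rate}(2) corrects, with error at most $\delta$, the erasure of any
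\[
t\le \frac{n-k}{2}-\log_pC_R-\frac12\log_p\frac1\delta
\]
qudits. For arbitrary $n$ and $k$, the same holds for the code of Theorem \ref{rate}(4), with $O(\sqrt n)$ in place of $\log_pC_R$.
\end{corollary}

Similarly, by Theorem \ref{rate}(3), one qubit can be explicitly encoded in $n\ge3$ qubits so that it survives the erasure of any $t$ of them with error at most $2^{17+2t-n}$.

\begin{corollary}[Universality]\label{universal}
Let $k/n=R<1$ and let $V$ be the explicit code of Theorem \ref{rate}(2). Suppose that a Pauli error is drawn from an arbitrary distribution $\mu$, possibly correlated across the qudits. For every set $\cE$ of Pauli operators, the decoder for $\cE$ has error at most
\[
1-\mu(\cE)+C_R^2\,|\cE|\,p^{-r}.
\]
\end{corollary}

Taking $\cE$ to be a typical set shows that this one sequence of codes has vanishing error on every memoryless Pauli channel whose noise has entropy less than $1-R$ in base $p$. That is the hashing bound.

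Finally, the main term in Corollary \ref{singleton} cannot be improved. This is a form of the Singleton bound for approximate codes (cf.\ \cite{MW}), and we include the short argument in Section \ref{proofconverse}.

\begin{proposition}\label{converse}
Suppose that $2t\le n$, and that a code corrects the erasure of any $t$ qudits with error at most $1/10$. Then $t\le(n-k)/2$.
\end{proposition}

\section{Proof of the Detection Theorem}\label{proof}

Write $x\in\K$ as $x=\sum_{i=1}^s x^{(i)}\theta_i$ in an $\F$-basis $\theta_1,\dots,\theta_s$. A map from $\K$ to an $\F$-vector space is said to have \emph{$\F$-degree at most $D$} if it is given by polynomials over $\F$ of total degree at most $D$ in the $x^{(i)}$. The map $x\mapsto x^d$ has $\F$-degree at most $d$. Since $\Lambda_0$ is $\F$-linear, $\gamma_0$ has $\F$-degree at most $2\nu+1$.

\subsection{Preparation stage}
Every Pauli operator on the $n$ qudits has the form $P=X^aZ^b\otimes\pi(v)$, where $a,b\in\K$, $v\in W$, and $X^aZ^b\ket x=\psi_\K(bx)\ket{x+a}$. By (\ref{code}), the compression $M=V^*PV$ is
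\begin{equation}\label{M}
M=\frac1Q\sum_{x\in\K}\psi_\K\big(x^e-(x+a)^e+bx\big)\;\pi(\gamma(x+a))^*\,\pi(v)\,\pi(\gamma(x)).
\end{equation}
We must bound $\|M\|$ for $(a,b,v)\neq0$.

\head{Step 1.} \emph{The case $a=0$.} By (H2), applied to both tensor factors,
\[
M=\pi(v)\cdot\frac1Q\sum_{x\in\K}\psi_\K(bx)\,\chi_v(\gamma(x)).
\]
If $v=0$, then $b\ne0$ and the sum vanishes. If $v\neq0$, then $\chi_v\circ\Lambda$ is a non-trivial character of $\K^\nu$, because $\Lambda$ is surjective. Hence
\[
\chi_v(\gamma(x))=\psi_\K\Big(\sum_i c_ix^{d_i}\Big)
\]
with coefficients $c_i\in\K$ not all zero. The polynomial $bx+\sum c_ix^{d_i}$ has degree prime to $p$ and at most $2\nu+1$. Weil's bound, which is the one-variable case of Theorem \ref{deligne} below, gives $\|M\|\le2\nu\,Q^{-1/2}$. This is within the required estimate. From now on $a\ne0$.

\head{Step 2.} \emph{Removing the last $j$ qudits.} Consider the function $B(z,z')=\pi_1(z')^*\pi_1(v_1)\pi_1(z)$ on the group $\F_p^{2j}\times\F_p^{2j}$. Its values are unitary, so its Fourier expansion
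\[
B(z,z')=\sum_{\chi,\chi'}\chi(z)\chi'(z')\,\widehat B(\chi,\chi')
\]
has $p^{4j}$ terms, with $\|\widehat B(\chi,\chi')\|\le1$. As in Step 1,
\[
\chi(\gamma_1(x))\,\chi'(\gamma_1(x+a))=\psi_\K(g(x))
\]
for a polynomial $g\in\K[x]$ of degree at most $2\nu+1$. Substituting in (\ref{M}), we find that $\|M\|\le p^{4j}Q^{-1}\max_g\|A_g\|$, where the maximum is over such polynomials and
\[
A_g=\sum_{x\in\K}\psi_\K\big(x^e-(x+a)^e+bx+g(x)\big)\;\pi_0(\gamma_0(x+a))^*\,\pi_0(v_0)\,\pi_0(\gamma_0(x)).
\]

\head{Step 3.} \emph{The scalar phase.} We claim that the scalar factor in $A_g$ equals $\psi_\K(f(x))$ for some $f\in\K[x]$ of degree exactly $N$. The terms $bx+g(x)$ have degree less than $N$, so only $x^e-(x+a)^e$ matters.

For odd $p$, its leading term is $-ea\,x^{e-1}$, which is non-zero and has degree $N$.

For $p=2$ we have $e\equiv3\pmod4$, so both $e$ and $\binom e2$ are odd. Therefore
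\[
x^e-(x+a)^e=a\,x^{e-1}+a^2x^{e-2}+(\text{terms of lower degree}).
\]
Since $\psi_\K(t^2)=\psi_\K(t)$, the first term may be replaced by $\sqrt a\,x^{(e-1)/2}$. This has degree $2\nu+3<N$. The leading term is then $a^2x^N$, and the claim follows.

\head{Step 4.} \emph{The operator part.} By (H1),
\[
\pi_0(\gamma_0(x+a))^*\,\pi_0(v_0)\,\pi_0(\gamma_0(x))=\psi_\F(c(x))\,\pi_0(\eta(x)).
\]
Here $\eta(x)=\gamma_0(x)+v_0-\gamma_0(x+a)$ has $\F$-degree at most $2\nu+1$, and $c$ has $\F$-degree at most $4\nu+2$. By (\ref{N}), these degrees are less than $N/2$ and $N$ respectively, and $N-1\le4\nu+4$. So Theorem \ref{main} is a consequence of the following statement.

\begin{theorem}[Operator Weil bound]\label{restated}
Let $f\in\K[x]$ have degree $N$ prime to $p$. Let $c:\K\to\F$ have $\F$-degree less than $N$, and let $\eta:\K\to\F^{2m}$ have $\F$-degree less than $N/2$. Then the operator
\[
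A=\sum_{x\in\K}\psi_\K(f(x))\,\psi_\F(c(x))\,\pi_0(\eta(x))
\]
on $\Hi(\F^m)$ satisfies $\|A\|\le(N-1)^s\sqrt Q$.
\end{theorem}

Note that the bound does not depend on $m$.

\subsection{The moments}
Put $\Phi=\Tr_{\K/\F}f+c$, so that $A=\sum_x\psi_\F(\Phi(x))\,\pi_0(\eta(x))$. Fix $h\ge1$ and write $\mathbf x=(x_1,\dots,x_{2h})\in\K^{2h}$. By (H1),
\[
(A^*A)^h=\sum_{\mathbf x}\psi_\F\Big(\sum_{i=1}^{2h}(-1)^i\Phi(x_i)+C(\mathbf x)\Big)\;\pi_0\Big(\sum_{i=1}^{2h}(-1)^i\eta(x_i)\Big).
\]
Here $C$ is a quadratic form in the vectors $\eta(x_i)$. It is therefore a polynomial of degree less than $N$ in the $2hs$ coordinates of $\mathbf x$. Taking the trace by (H3), we obtain
\begin{equation}\label{moment}
\tr(A^*A)^h=q^{-m}\sum_{\xi\in\F^{2m}}\ \sum_{\mathbf x\in\F^{2hs}}\psi_\F(\Psi_\xi(\mathbf x)),
\end{equation}
where
\begin{equation}\label{Psi}
\Psi_\xi(\mathbf x)=\sum_{i=1}^{2h}(-1)^i\big(\Phi(x_i)+\xi\cdot\eta(x_i)\big)+C(\mathbf x).
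\end{equation}
For each $\xi$, the inner sum in (\ref{moment}) is a complete exponential sum over an affine space. All the effects of non-commutativity are contained in $C$.

\subsection{Geometrization}
Let $\Psi$ be a polynomial over $\F$ in $d$ variables. Let $\mathcal L_\Psi$ be the pullback to $\mathbb A^d$, under $\Psi$, of the $\ell$-adic Artin--Schreier sheaf of $\psi_\F$. Grothendieck's trace formula reads
\[
\sum_{\mathbf x\in\F^d}\psi_\F(\Psi(\mathbf x))=\sum_i(-1)^i\,\tr\big(\mathrm{Fr}\mid H^i_c(\mathbb A^d_{\overline\F},\mathcal L_\Psi)\big).
\]
Call a homogeneous polynomial of degree prime to $p$ \emph{non-singular} if its partial derivatives have no common zero in $\overline\F^{\,d}\smallsetminus\{0\}$. By Euler's identity, this says that the projective hypersurface it defines is smooth. The geometric input is the following theorem, which holds over every finite field.

\begin{theorem}[Deligne {\cite[8.4--8.5]{D1}, \cite[3.7.2--3.7.4]{D2}}]\label{deligne}
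Suppose that $\Psi$ has degree $N$ prime to $p$, and that its homogeneous part of degree $N$ is non-singular. Then $H^i_c(\mathbb A^d_{\overline\F},\mathcal L_\Psi)=0$ for $i\neq d$. The remaining group has dimension $(N-1)^d$, and the eigenvalues of Frobenius on it have absolute value $q^{d/2}$. In particular,
\[
\Big|\sum_{\mathbf x\in\F^d}\psi_\F(\Psi(\mathbf x))\Big|\le(N-1)^d\,q^{d/2}.
\]
\end{theorem}

\subsection{Geometric statement}
\begin{lemma}[Splitting Lemma]\label{splitting}
For every $h\ge1$ and $\xi\in\F^{2m}$, the polynomial $\Psi_\xi$ has degree $N$, and its homogeneous part of degree $N$ is non-singular.
\end{lemma}

Assume the lemma. Theorem \ref{deligne}, with $d=2hs$, bounds each inner sum in (\ref{moment}) by $(N-1)^{2hs}q^{hs}$. There are $q^{2m}$ values of $\xi$, and $A^*A$ is positive semidefinite. Hence
\[
\|A\|^{2h}\le\tr(A^*A)^h\le q^m\,(N-1)^{2hs}\,Q^{h}.
\]
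Take $2h$-th roots and let $h\to\infty$. The factor $q^{m/2h}$ tends to $1$, and Theorem \ref{restated} follows.

\subsection{Proof of the Splitting Lemma}
\noindent\textbf{Step 1.} Let $\alpha\in\K^*$ be the leading coefficient of $f$. In (\ref{Psi}), the contributions of $c$, $\eta$, $C$ and the lower terms of $f$ all have degree less than $N$. So $\Psi_\xi$ has degree at most $N$, and its homogeneous part of degree $N$ is
\[
\sum_{i=1}^{2h}(-1)^i\,\Tr_{\K/\F}(\alpha x_i^N).
\]

\head{Step 2.} Non-singularity is unaffected by a linear change of variables over $\overline\F$. We use the change that diagonalizes the torus $\K^*\subset\mathrm{GL}_s(\F)$, which is non-split when $s>1$. For each of the $s$ embeddings $\sigma:\K\to\overline\F$ over $\F$, put
\[
y_{i,\sigma}=\sum_{l=1}^s\sigma(\theta_l)\,x_i^{(l)}.
\]
The matrix $(\sigma(\theta_l))$ is invertible because $\K/\F$ is separable. So the $y_{i,\sigma}$ are coordinates on $\overline\F^{\,2hs}$.

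\head{Step 3.} In these coordinates the form of Step 1 becomes
\[
\sum_{i,\sigma}(-1)^i\,\sigma(\alpha)\,y_{i,\sigma}^N .
\]
It is diagonal with non-zero coefficients, and $p\nmid N$. It is therefore non-zero, and its partial derivatives have no common zero other than the origin. This proves the lemma, and with it Theorems \ref{restated} and \ref{main}. \hfill$\blacksquare$

\appendix

\section{Decoding}\label{decoding}

This appendix proves Theorem \ref{correction}. Let $\Hi$ be the message register. All operators act as the identity on the reference system, which we omit from the notation. Throughout, $\varphi$ is a unit vector.

\subsection{The decoder}
Given a set $\cE$ of Pauli operators, define an operator $T$ from $\Hi\otimes\C^{\cE}$ to the $n$ qudits by
\[
T(\varphi\otimes\ket E)=EV\varphi .
\]
Its Gram operator is $\Gamma=T^*T=I+\Theta$, where
\[
\Theta=\sum_{E\ne E'}V^*E'^*EV\otimes\ket{E'}\bra E .
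\]
Let $T=U\Gamma^{1/2}$ be the polar decomposition. Thus $U$ is a partial isometry and $U^*T=\Gamma^{1/2}$.

The \emph{decoder for $\cE$} applies $U^*$ and discards $\C^\cE$. On the kernel of $U^*$ it outputs a fixed state, which makes it a channel. If it receives the vector $T\zeta$, possibly unnormalized, then its output $\omega$ satisfies
\begin{equation}\label{overlap}
\bra\varphi\omega\ket\varphi\ \ge\ \big\|(\bra\varphi\otimes I)\,\Gamma^{1/2}\zeta\big\|^2 .
\end{equation}

\subsection{Pauli errors}
Take $\zeta=\varphi\otimes\ket E$. For $E'\ne E$, the product $E'^*E$ is a phase times a non-trivial Pauli operator. Therefore
\[
\langle\zeta,\Theta\zeta\rangle=0,\qquad
\|\Theta\zeta\|^2=\sum_{E'\neq E}\|V^*E'^*EV\varphi\|^2\le|\cE|\,\eps^2 .
\]
For $y\ge0$ we have $2y-3y^2+y^4=y(y-1)^2(y+2)\ge0$. Applied to $y=\Gamma^{1/2}$, this gives
\[
\Gamma^{1/2}\ \ge\ \tfrac12(3\Gamma-\Gamma^2)=I+\tfrac12\Theta-\tfrac12\Theta^2 .
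\]
Hence $\langle\zeta,\Gamma^{1/2}\zeta\rangle\ge1-\frac12|\cE|\eps^2$. We may assume that $|\cE|\eps^2\le1$. The right side of (\ref{overlap}) is at least $\langle\zeta,\Gamma^{1/2}\zeta\rangle^2$, and so at least $1-|\cE|\eps^2$. This proves item 1. By linearity, the same bound holds for every mixture of errors from $\cE$.

\subsection{Erasures}
Let $S$ be the erased set, and let $\cE_S$ be the set of the $p^{2|S|}$ Pauli operators supported on $S$. The receiver replaces the missing qudits by maximally mixed ones. The result is the state that a uniformly random error from $\cE_S$ would have produced. The decoder for $\cE_S$ then has error at most $p^{2|S|}\eps^2$. This proves item 2.

\subsection{Adaptive erasures}
On being told $S$, the receiver runs the decoder for $\cE_S$. Let $\tau$ denote the normalized trace. Identify $\C^{\cE_S}$ with the space of operators on the qudits in $S$, with the inner product $\tau(A'^*A)$. The Pauli operators form an orthonormal basis of this space, and $T(\varphi\otimes A)=AV\varphi$.

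Expand $A'^*A=\sum_{P\in\cE_S}\tau(A'^*AP^*)\,P$ in the identity
\[
\langle\varphi'\otimes A',\Gamma(\varphi\otimes A)\rangle=\langle\varphi',V^*A'^*AV\varphi\rangle .
\]
The term $P=I$ is the identity operator, and the other terms give
\[
\Theta(\varphi\otimes A)=\sum_{P\in\cE_S,\ P\ne I}V^*PV\varphi\otimes AP^* .
\]
This is the image, under left multiplication by $A$ in the second factor, of a vector of norm at most $p^{t}\eps$. The norm of that multiplication is the operator norm of $A$, which is at most $p^{t/2}\tau(A^*A)^{1/2}$. Put $\kappa=p^{3t/2}\eps$, and assume, as we may, that $\kappa\le1$. Since $|\sqrt y-1|\le|y-1|$ for $y\ge0$, we get
\[
\|\Gamma^{1/2}(\varphi\otimes A)-\varphi\otimes A\|\le\|\Theta(\varphi\otimes A)\|\le\kappa\,\tau(A^*A)^{1/2}.
\]
By (\ref{overlap}), the Kraus operator $A_i$ contributes at least $(1-\kappa)^2\,\tau(A_i^*A_i)$ to the overlap with $\varphi$. As $\sum_iA_i^*A_i=I$, the total is at least $(1-\kappa)^2\ge1-2\kappa$. This proves item 3. \hfill$\blacksquare$

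\section{Remaining Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{rate}}\label{proofrate}
Each item follows from Theorem \ref{main} by a choice of $\lambda,s,m,j$.

\head{Item 1.} Take $\lambda=r$, $s=1$, $m=k/r$ and $j=0$. Then $\nu=2k/r$.

\head{Item 2.} Write $R=m/(m+s)$ in lowest terms. Then $n=(m+s)\lambda$ for an integer $\lambda$, and we take $j=0$. The constant is $C_R=(4\lceil2m/s\rceil+4)^s$.

\head{Item 3.} Take $\lambda=r$, $s=1$, $m=0$ and $j=k$. Then $\nu\le2$.

\head{Item 4.} Put $L=\log_2(2n/r)\ge1$ and $y=\sqrt{rL}\ge1$. If $y>r$, the asserted bound exceeds $1$ and any code will do. Otherwise put
\[
\lambda=\lceil y\rceil\le r,\qquad s=\lfloor r/\lambda\rfloor,\qquad r'=s\lambda,\qquad k'=n-r'\ge k,
\]
and write $k'=m\lambda+j$ with $0\le j<\lambda$. Take the code (\ref{code}) from $k'$ into $n$ qudits, and fix $k'-k$ of its inputs to $\ket0$. Restricting a code does not increase its detection error.

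We have $r'>r-\lambda$, $r'\ge r/2$ and $k'+\lambda\le n$. Hence
\[
\nu\le\frac{2(k'+\lambda)}{r'}+1\le\frac{4n}r+1,\qquad 4\nu+4\le\frac{24n}r\le 2^{5L}.
\]
Theorem \ref{main} now gives
\[
\log_p\eps(V)+\frac r2\ \le\ 4\lambda+\frac{5rL}\lambda+\frac\lambda2\ \le\ \frac92(y+1)+5y\ \le\ 14y .
\]
This completes the proof. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{converse}}\label{proofconverse}
We use standard properties of the squared fidelity $\mathsf F$, for which see \cite[Chapter 3]{Wa}. Put $\delta=1/10$. Divide the qudits into sets $A,B,C$ of sizes $t,t,n-2t$, and put $D=p^{n-2t}$. Let $\Omega$ be the maximally entangled state of the message and a reference system $G$ of dimension $p^k$. Let $\rho$ be its encoding.

\head{Step 1.} The decoder for the erasure of $B$ acts only on $AC$. Apply it to $\rho$ and keep $B$. The result has fidelity at least $1-\delta$ with $\Omega\otimes\sigma_B$, where $\sigma_B$ is the state of $B$ conditioned on the outcome $\Omega$. Tracing out the decoded message gives
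\[
\mathsf F(\rho_{GB},\ p^{-k}I_G\otimes\sigma_B)\ge1-\delta .
\]
By Uhlmann's theorem, $p^{-k}I_G\otimes\sigma_B$ has an extension $\rho'_{GBC}$ whose fidelity with $\rho_{GBC}$ is at least $1-\delta$. The trace distance between the two is then at most $\sqrt\delta$.

\head{Step 2.} Averaging $\rho'$ over conjugation by the $D^2$ Pauli operators on $C$ gives $\rho'_{GB}\otimes I_C/D$. One of these operators is the identity, so
\[
\rho'_{GBC}\le D\,p^{-k}\,I_G\otimes\sigma_B\otimes I_C .
\]
Apply the decoder for the erasure of $A$, which acts on $BC$, and take the overlap with $\Omega$. The left side gives at least $1-\delta-\sqrt\delta>1/4$. The right side gives $D^2p^{-2k}$. Hence $p^{\,n-2t-k}>1/2$, and so $n-2t-k\ge0$. \hfill$\blacksquare$

\end{document}
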